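\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mL}{\mathcal{L}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}

\title{An Intersection Theorem for Matroids on Modular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intersection problem for supermatroids on a modular lattice $\mL$ of finite height $n$. Edmonds solved this problem for Boolean lattices, and Tardos solved it for distributive lattices. We solve it on every modular lattice of finite height for supermatroids whose rank functions are submodular, a condition that holds automatically in both earlier cases. Our main result is a min-max formula for the largest height of a common independent element, in which the minimum is taken over the intervals of $\mL$. An optimal element can be found with $O(n^4)$ independence queries, whatever the size of $\mL$. We show that without submodularity the formula is false, and that certifying the optimum may then take exponentially many rank queries.
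\end{abstract}

\tableofcontents

\section{Introduction}

Edmonds' matroid intersection theorem \cite{Edmonds} is one of the basic results of combinatorial optimization. It states that if two matroids on a set $E$ have rank functions $r_1$ and $r_2$, then the largest size of a common independent set is the minimum of $r_1(U)+r_2(E\setminus U)$ over all $U\subseteq E$. The theorems of K\H{o}nig and Rado are special cases, and an optimal set can be found efficiently by means of augmenting paths \cite{AD,Lawler}.

In 1972, Dunstan, Ingleton, and Welsh \cite{DIW} introduced supermatroids, in which the Boolean lattice of subsets of $E$ is replaced by a more general ordered set. It is natural to ask for which lattices the intersection theorem survives. Tardos \cite{Tardos} proved an intersection theorem for two supermatroids on a distributive lattice, and Peled and Srinivasan \cite{PS} treated the related independent matching problem in that setting. Distributivity allows one to work with order ideals of a ground poset, and to exchange the elements of that poset one at a time. Lattices of subspaces, of submodules, and of subgroups of an abelian group are modular, but are usually not distributive, and an element of such a lattice may have exponentially many covers. We are not aware of an intersection theorem for supermatroids on these lattices.

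Here we prove one for an arbitrary modular lattice $\mL$ of finite height. We call a supermatroid on $\mL$ with submodular rank function an $\mL$-matroid. The role of the subset $U$ is taken by an interval $[X,Z]$ of $\mL$, and the role of $|J\cap U|$ is taken by
\[
w_{X,Z}(J)=\h(J\wedge Z)-\h(J\wedge X),
\]
where $\h$ is the height function. If $\mI_1$ and $\mI_2$ are the sets of independent elements of two $\mL$-matroids, we show that
\begin{equation}\label{eq:minmax}
\max_{I\in\mI_1\cap\mI_2}\h(I)
=\min_{X\leq Z}\Big(\max_{J\in\mI_1}w_{X,Z}(J)+\max_{J\in\mI_2}\big(\h(J)-w_{X,Z}(J)\big)\Big).
\end{equation}
The proof is constructive, and the number of independence queries that it makes is polynomial in the height of $\mL$. We also show that both conclusions fail for supermatroids that are not submodular, already on subspace lattices.

The axiomatic side of the subject is well developed. Supermatroids on distributive lattices are studied in \cite{BNP,Wild}, and rank axioms on modular lattices are given in \cite{MN}. Submodular rank functions on modular lattices also arise in coding theory, where they appear as $q$-matroids \cite{JP}, sum-matroids \cite{PPR}, and latroids \cite{AlfDeg,Vertigan}. All $q$-matroids and sum-matroids are $\mL$-matroids. Our argument follows the augmenting path scheme of \cite{AD,Lawler}. The device of growing a subspace, in place of a set of reached vertices, is familiar from the Wong sequences of \cite{IKQS}.

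Section~\ref{sec:prelim} fixes terminology and identifies some classes of $\mL$-matroids. In Section~\ref{sec:sep}, we introduce the separated intervals around an independent element and show that they can be merged. In Section~\ref{sec:aug}, we prove that an augmenting sequence produces a larger common independent element. The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:comments}, we simplify the formula for complemented lattices and show that submodularity cannot be omitted.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\mL$ is a modular lattice of finite height $n$, with least element $\zero$ and greatest element $\one$. It need not be finite. Our reference for lattice theory is \cite{Birkhoff}.

\begin{definition}
Let $X\leq Y$ in $\mL$.
\begin{enumerate}
\item The \emph{interval} $[X,Y]$ consists of all $V$ with $X\leq V\leq Y$. Its \emph{length} is $\h(Y)-\h(X)$.
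\item If $[X,Y]$ has length one, we write $X\lessdot Y$. We then call $Y$ a \emph{cover} of $X$, and $X$ a \emph{lower cover} of $Y$.
\item If $[X,Y]$ has length two, its elements other than $X$ and $Y$ are its \emph{middle elements}.
\item A \emph{complement} of $V$ in $[X,Y]$ is an element $W$ with $V\wedge W=X$ and $V\vee W=Y$.
\end{enumerate}
\end{definition}

We use the following standard facts without comment. For all $X,Y\in\mL$, the map $V\mapsto V\vee Y$ is an isomorphism from $[X\wedge Y,X]$ to $[Y,X\vee Y]$, and so $\h(X)+\h(Y)=\h(X\vee Y)+\h(X\wedge Y)$. In particular, the join of two distinct covers of an element covers both of them, and the dual statement holds for lower covers.

\begin{definition}
A \emph{supermatroid} $M$ on $\mL$ is given by a non-empty set $\mI\subseteq\mL$ such that:
\begin{description}
\item[(I1)] if $J\in\mI$ and $I\leq J$, then $I\in\mI$;
\item[(I2)] for each $Y\in\mL$, all maximal elements of $\mI\cap[\zero,Y]$ have the same height.
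\end{description}
Elements of $\mI$ are \emph{independent}, and all other elements are \emph{dependent}. The maximal elements in (I2) are the \emph{bases} of $Y$, and their height is the \emph{rank} $r(Y)$. We call $M$ an \emph{$\mL$-matroid} if, in addition,
\begin{description}
\item[(I3)] $r(X)+r(Y)\geq r(X\vee Y)+r(X\wedge Y)$ for all $X,Y\in\mL$.
\end{description}
An \emph{independence query} asks whether a given element belongs to $\mI$.
\end{definition}

Any independent element below $Y$ extends to a basis of $Y$. Hence, if $B\leq Y$ is independent and $r(Y)>\h(B)$, then $B$ has an independent cover below $Y$. The \emph{nullity} $\nu=\h-r$ is non-decreasing, since for $X\leq Y$ and a basis $B$ of $Y$ we have $r(X)\geq\h(B\wedge X)\geq r(Y)+\h(X)-\h(Y)$.

In an $\mL$-matroid, (I3) shows that the elements $Y\geq X$ with $r(Y)=r(X)$ are closed under joins. The greatest of them is the \emph{closure} $\cl(X)$.

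\begin{lemma}\label{lem:closure}
The following hold in an $\mL$-matroid.
\begin{enumerate}
\item If $X\leq X'$, then $\cl(X)\leq\cl(X')$.
\item If $B$ is a basis of $Y$, then $Y\leq\cl(B)$.
\item If $I$ is independent and $X\leq I$, then $I\wedge\cl(X)=X$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (I3), $r(X'\vee\cl(X))\leq r(X')+r(\cl(X))-r(X'\wedge\cl(X))=r(X')$, which gives the first statement. The second holds by definition. For the third, $I\wedge\cl(X)$ is an independent element above $X$ whose rank is $\h(X)$.
\end{proof}

The next statement shows that $\mL$-matroids include the supermatroids considered by Tardos, as well as $q$-matroids and sum-matroids.

\begin{proposition}\label{prop:classes}
\begin{enumerate}
\item If $\mL$ is distributive, then every supermatroid on $\mL$ is an $\mL$-matroid.
\item Let $r:\mL\to\mathbb{Z}$ be submodular, with $r(\zero)=0$ and $r(Y)-r(X)\in\{0,1\}$ whenever $X\lessdot Y$. Suppose that no interval of length two is a chain $U\lessdot V\lessdot W$ with $r(U)=r(V)<r(W)$. Then $r$ is the rank function of an $\mL$-matroid. The last hypothesis is vacuous if $\mL$ is complemented.
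\end{enumerate}
\end{proposition}

\begin{proof}
Extend a basis of $X\wedge Y$ to a basis $D$ of $X\vee Y$. If $\mL$ is distributive, then $D=(D\wedge X)\vee(D\wedge Y)$, and so
\[
r(X)+r(Y)\geq\h(D\wedge X)+\h(D\wedge Y)=\h(D)+\h(D\wedge X\wedge Y)=r(X\vee Y)+r(X\wedge Y).
\]

For the second statement, let $\mI=\{I:r(I)=\h(I)\}$, which clearly satisfies (I1). Let $B$ be maximal in $\mI\cap[\zero,Y]$, and suppose that $r(Y)>r(B)$. Choose a minimal $W\in[B,Y]$ with $r(W)>r(B)$. By the maximality of $B$, the element $W$ does not cover $B$, so there is $U\geq B$ such that $[U,W]$ has length two. On this interval, $r$ equals $r(B)$ except at $W$. This contradicts submodularity if there are two middle elements, and contradicts the last hypothesis if there is only one. Thus $r(Y)=\h(B)$. Finally, every interval of a complemented modular lattice is complemented, and so is not a chain of length two.
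\end{proof}

\section{The Separated Intervals of an $\mL$-Matroid}\label{sec:sep}

In this section, we fix an $\mL$-matroid $M$ and an independent element $I$ of height $k$.

\begin{definition}
Let $H\lessdot I\lessdot A$. An \emph{alternative} for $(H,A)$ is a middle element of $[H,A]$ other than $I$. The pair $(H,A)$ is \emph{split} if it has an alternative, and is an \emph{exchange} if it has an independent alternative.
\end{definition}

In a Boolean lattice, every pair has exactly one alternative. In a modular lattice, a pair may have none or several.

\begin{lemma}\label{lem:two}
At most one alternative for $(H,A)$ is dependent. In particular, two queries suffice to decide whether $(H,A)$ is an exchange, and a pair with two alternatives is always an exchange.
\end{lemma}

\begin{proof}
A dependent alternative lies below $\cl(H)$. The join of two alternatives is $A$, and $A\nleq\cl(H)$ because $I$ is independent.
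\end{proof}

The covers $A$ for which $(H,A)$ is not an exchange may have a join that lies above a cover for which it is one. We therefore work with a stronger property than the absence of exchanges.

\begin{definition}
An interval $[X,Y]$ that contains $I$ is \emph{separated} if:
\begin{description}
\item[(S1)] $Y\leq I\vee\cl(X)$;
\item[(S2)] every independent element of $[X,Y]$ lies below $I$.
\end{description}
\end{definition}

If $[X,Y]$ is separated, then $r(Y)=k$, no pair $(H,A)$ inside $[X,Y]$ is an exchange, and every subinterval that contains $I$ is separated. The interval $[X,I]$ is always separated, while $[I,Y]$ is separated exactly when $r(Y)=k$.

\begin{lemma}\label{lem:product}
Let $[X,Y]$ be separated, and let $N=Y\wedge\cl(X)$. Then $N$ is a complement of $I$ in $[X,Y]$, and $V=(V\wedge I)\vee(V\wedge N)$ for all $V\in[X,Y]$.
\end{lemma}

\begin{proof}
We have $N\wedge I=X$ by Lemma~\ref{lem:closure}, and $N\vee I=Y\wedge(I\vee\cl(X))=Y$ by (S1). Extend $X$ to a basis $B$ of $V$. Then $B\leq I$ by (S2), and $N\leq\cl(B)$. Hence
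\[
V\leq\cl(B)\wedge(I\vee N)=(\cl(B)\wedge I)\vee N=B\vee N.
\]
The modular law gives $V=B\vee(V\wedge N)$, and $B\leq V\wedge I$.
\end{proof}

The following proposition is the main tool of the paper. It is analogous to the classical facts on elements with no perspective parts in a complemented modular lattice \cite{vN}.

\begin{proposition}\label{prop:merge}
\begin{enumerate}
\item If $[X,Y]$ and $[X,Y']$ are separated, then so is $[X,Y\vee Y']$.
\item If $[X,Y]$ and $[X',Y]$ are separated, then so is $[X\wedge X',Y]$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first statement, (S1) is clear. Put $N=Y\wedge\cl(X)$ and $N'=Y'\wedge\cl(X)$, so that $Y\vee Y'=Y\vee N'$. Let $W\in[X,Y\vee Y']$ be independent, and let $V=(W\vee N')\wedge Y$. By the modular law, $V\vee N'=W\vee N'$ and
\[
V\wedge N\leq(W\vee N')\wedge\cl(X)=(W\wedge\cl(X))\vee N'=N'.
\]
Lemma~\ref{lem:product} now gives $V\leq I\vee N'=Y'$. Thus $W\leq V\vee N'\leq Y'$, and so $W\leq I$.

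For the second statement, put $N=Y\wedge\cl(X)$, $N'=Y\wedge\cl(X')$, $X''=X\wedge X'$, and $N''=N\wedge N'$. By Lemma~\ref{lem:product}, $\nu(N)=\nu(N')=\h(Y)-k=\nu(Y)$. Since $\nu$ is supermodular and non-decreasing, $\nu(N'')\geq\nu(Y)$. As $N''\wedge I=X''$, we obtain
\[
\h(Y)-k\leq\nu(N'')\leq\h(N'')-\h(X'')=\h(N''\vee I)-k\leq\h(Y)-k.
\]
Equality holds throughout. Hence $N''\leq\cl(X'')$ and $N''\vee I=Y$, which proves (S1).

It suffices to check (S2) for a basis $B\geq X''$ of $Y$. Let $V=(B\wedge N')\vee X$. Since $B\wedge N''=X''$, we have $V\wedge N=(B\wedge N'')\vee X=X$, and so $V\leq I$ by Lemma~\ref{lem:product}. Therefore $B\wedge N'\leq I\wedge N'=X'$. On the other hand,
\[
\h(B\wedge N')\geq k+\h(N')-\h(Y)=\h(X').
\]
Thus $X'\leq B$, and $B\leq I$ because $[X',Y]$ is separated.
\end{proof}

When $I$ has a complement, separation can be recognized from exchanges.

\begin{lemma}\label{lem:recognize}
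\begin{enumerate}
\item Let $H\lessdot I\leq Y$ with $r(Y)=k$. Suppose that $I$ has a complement in $[H,Y]$, and that no pair $(H,A)$ with $A\leq Y$ is an exchange. Then $[H,Y]$ is separated.
\item Let $C\leq I\lessdot A$ with $A$ dependent. Suppose that $I$ has a complement in $[C,A]$, and that no pair $(H,A)$ with $C\leq H$ is an exchange. Then $[C,A]$ is separated.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, let $W$ be the given complement.

In the first case, an independent element $P\in[H,Y]$ other than $H$ and $I$ would cover $H$, making $(H,I\vee P)$ an exchange. This proves (S2). It follows that $H$ is a basis of $W$, so $W\leq\cl(H)$ and (S1) holds.

In the second case, an independent element of $[C,A]$ extends to a basis $P$ of $A$. If $P\neq I$, then $(I\wedge P,A)$ is an exchange. This proves (S2). It follows that the cover $W$ of $C$ is dependent, so $W\leq\cl(C)$ and (S1) holds.
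\end{proof}

Since $\mL$ need not be complemented, the complements in Lemma~\ref{lem:recognize} have to be constructed. We obtain them from the matroid.

\begin{lemma}\label{lem:up}
Let $(H,A)$ be an exchange, and let $J$ be an independent element such that $[I\wedge J,A]$ is separated. Then $I$ has a complement in $[H,I\vee J]$.
\end{lemma}

\begin{proof}
Let $C=I\wedge J$, and let $P$ be an independent alternative for $(H,A)$. By (S2), $C\nleq P$, and so $C\wedge P=C\wedge H$ is a lower cover of $C$. By Lemma~\ref{lem:product}, $N=A\wedge\cl(C)$ is a dependent cover of $C$. Hence $N\wedge P$ is a lower cover of $N$ other than $C$, and $(N\wedge P)\vee C=N$.

The element $J\vee N$ is a dependent cover of $J$. Extend $N\wedge P$ to a basis $J'$ of $J\vee N$, which is then a lower cover of $J\vee N$. Since $N\nleq J'$, we have $C\nleq J'$. Thus $J_0=J\wedge J'$ is a lower cover of $J$, and $J_0\vee C=J$. Moreover, $J_0\wedge I=J'\wedge C$ lies in $[C\wedge H,C]$ and differs from $C$, so it equals $C\wedge H$. The element $W=H\vee J_0$ now satisfies $W\wedge I=H\vee(J_0\wedge I)=H$ and $W\vee I=I\vee J$.
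\end{proof}

\begin{lemma}\label{lem:down}
Let $I\lessdot A$, and let $B$ be an independent element of height $k$ such that $Y=I\vee B$ has rank $k$. Suppose that $A$ is independent, or that there is an exchange $(H,A)$ for which $[H,Y]$ is separated. Then $I$ has a complement in $[I\wedge B,A]$.
\end{lemma}

\begin{proof}
We first find a cover $D$ of $B$ with $D\leq Y\vee A$ and $D\nleq Y$. If $A$ is independent, then any independent cover of $B$ below $A\vee B$ will do.

Otherwise, let $P$ be an independent alternative for $(H,A)$. By (S2), $P\nleq Y$, and so $P\wedge Y=H$. By Lemma~\ref{lem:product}, $N=Y\wedge\cl(H)$ is a lower cover of $Y$ of rank $k-1$. Hence $B_0=B\wedge N$ is a lower cover of $B$. Let $B'$ be an independent cover of $B_0$ below $B_0\vee P$. Since
\[
(B_0\vee P)\wedge Y=B_0\vee H\leq N,
\]
we have $B'\nleq Y$, and we may take $D=B\vee B'$.

In both cases $Y\vee A$ covers $Y$, so that $D\vee I=D\vee Y=Y\vee A$ and $D\wedge Y=B$. The element $W=D\wedge A$ satisfies $W\vee I=(D\vee I)\wedge A=A$ and $W\wedge I=D\wedge Y\wedge I=B\wedge I$.
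\end{proof}

\section{Augmenting Sequences for a Pair of $\mL$-Matroids}\label{sec:aug}

\begin{notation}
From now on, $M_1$ and $M_2$ are $\mL$-matroids. We write $\mI_i$, $r_i$, and $\cl_i$ for the objects attached to $M_i$, and we speak of $i$-bases, $i$-exchanges, and $i$-separated intervals. The last two notions refer to a given element $I\in\mI_1\cap\mI_2$, whose height is denoted by $k$.
\end{notation}

\begin{definition}
An \emph{augmenting sequence} of length $t\geq0$ at $I$ is a sequence
\[
A_0,H_1,A_1,\dots,H_t,A_t
\]
of covers $A_j$ and lower covers $H_j$ of $I$ such that $A_0\in\mI_1$, $A_t\in\mI_2$, and, for $1\leq j\leq t$, the pair $(H_j,A_{j-1})$ is a $2$-exchange and the pair $(H_j,A_j)$ is a $1$-exchange. A sequence of length $t\geq1$ is \emph{reduced} if:
\begin{description}
\item[(A1)] $A_0\notin\mI_2$, and $A_j\notin\mI_1$ for all $j\geq1$;
\item[(A2)] for all $j\geq2$, $(H_1,A_j)$ is not a $1$-exchange and $(H_j,A_0)$ is not a $2$-exchange.
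\end{description}
\end{definition}

If one of these conditions fails, then deleting terms gives a shorter augmenting sequence.

For the next two lemmas, we fix a reduced sequence. We choose an alternative $P_j\in\mI_2$ for $(H_j,A_{j-1})$ and an alternative $Q_j\in\mI_1$ for $(H_j,A_j)$, and we put $I'=P_1$. As $I'\leq A_0$, we have $I'\in\mI_1\cap\mI_2$. By (A1) and (A2),
\begin{equation}\label{eq:distinct}
A_j\wedge A_0=I\quad(j\geq1),\qquad H_j\neq H_1\quad(j\geq2).
\end{equation}
We wish to move the rest of the sequence from $I$ to $I'$. Intervals of length two that are chains would obstruct this, so we first rule them out.

\begin{lemma}\label{lem:split}
For $2\leq j\leq t$, the pairs $(H_j,A_0)$ and $(H_1,A_j)$ are split.
\end{lemma}

\begin{proof}
We repeatedly use the following observation. If $U$ is independent and $[U,W]$ is a chain of length two with a dependent middle element, then $U$ is a basis of $W$.

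Suppose that $[H_j,A_0]$ is a chain. By \eqref{eq:distinct}, $Q_j\wedge A_0=H_j$. Hence $[Q_j,Q_j\vee A_0]$ is a chain with middle element $Q_j\vee I=A_j\notin\mI_1$. This gives $r_1(A_0)\leq k$, a contradiction.

Thus, for each $j\geq2$, the pair $(H_j,A_0)$ has an alternative $E_j$, and $E_j\notin\mI_2$ by (A2). Define
\[
G_j=H_1\wedge H_j\quad\text{and}\quad H_j'=I'\wedge E_j.
\]
Since $I'$ and $E_j$ are distinct lower covers of $A_0$, the element $H_j'$ is a lower cover of each of them. In particular, it is a $2$-basis of $E_j$. It differs from $H_1$ and $H_j$, because $H_j'\wedge I=G_j$ has height $k-2$. Therefore
\begin{equation}\label{eq:Hprime}
G_j\lessdot H_j',\qquad H_j'\vee H_1=I',\qquad H_j'\vee H_j=E_j\leq\cl_2(H_j').
\end{equation}

Now suppose that $[H_1,A_j]$ is a chain. If $j=t$, then $I'\wedge A_t=H_1$, so $[I',I'\vee A_t]$ is a chain with middle element $A_0\notin\mI_2$. This gives $r_2(A_t)\leq k$, a contradiction.

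If $j<t$, write $P=P_{j+1}$. We have $P\wedge H_1=G_{j+1}$ and $P\vee H_1=A_j$, so $[G_{j+1},P]$ is a chain with middle element $H_{j+1}$. By \eqref{eq:distinct}, $P\wedge H_{j+1}'\leq I$, and hence $P\wedge H_{j+1}'=G_{j+1}$. It follows that $[H_{j+1}',H_{j+1}'\vee P]$ is a chain with middle element $E_{j+1}\notin\mI_2$. This gives $r_2(P)\leq k-1$, which is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:shorten}
There is an augmenting sequence of length $t-1$ at $I'$.
\end{lemma}

\begin{proof}
We keep the notation of the previous proof. Let $B_1=Q_1$. For $j\geq2$, let $B_j$ be an alternative for $(H_1,A_j)$, so that $B_j\notin\mI_1$ by (A2). Each $B_j$ covers $H_1$, and $B_j\nleq A_0$ by \eqref{eq:distinct}. Hence $A_j'=I'\vee B_j$ covers $I'$. We claim that
\[
A_1',H_2',A_2',\dots,H_t',A_t'
\]
is an augmenting sequence at $I'$.

Since $B_1$ is a $1$-basis of $A_1$, we have $\cl_1(A_1')\geq I\vee I'=A_0$, and so $A_1'\in\mI_1$. Since $I'$ is a $2$-basis of $A_0$, we have $\cl_2(A_t')\geq I\vee B_t=A_t$, and so $A_t'\in\mI_2$.

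Let $j\geq2$, let $i\in\{j-1,j\}$, and let $R$ be an alternative for $(H_j,A_i)$. The lower covers $R$ and $B_i$ of $A_i$ are distinct, as their meets with $I$ are $H_j$ and $H_1$. Thus $R_0=R\wedge B_i$ has height $k-1$, and $R_0\wedge A_0=R_0\wedge I=G_j$. Hence $R_0$ is a cover of $G_j$ that is not below $A_0$. By \eqref{eq:Hprime}, the element
\[
R'=R_0\vee H_j'
\]
covers $H_j'$. It lies below $A_i'$ and differs from $I'$, so it is an alternative for $(H_j',A_i')$ at $I'$.

If $i=j-1$ and $R=P_j$, then \eqref{eq:Hprime} gives $\cl_2(R')\geq R_0\vee H_j=P_j$, and so $R'\in\mI_2$. If $i=j$ and $R=Q_j$, then $R_0$ is a $1$-basis of $B_j$. In this case \eqref{eq:Hprime} gives $\cl_1(R')\geq H_1\vee H_j'=I'$, and so $R'\in\mI_1$. This proves the claim.
\end{proof}

\begin{theorem}\label{thm:augment}
Given an augmenting sequence of length $t$ at $I$, an element of $\mI_1\cap\mI_2$ of height $k+1$ can be found with $O(t^2)$ independence queries.
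\end{theorem}

\begin{proof}
If $t=0$, take $A_0$. Otherwise, test (A1) and (A2), which takes $O(t)$ queries by Lemma~\ref{lem:two}. If the sequence is not reduced, shorten it by deleting terms. If it is reduced, apply Lemma~\ref{lem:shorten}, whose construction needs further queries only to find $P_1$ and $Q_1$. Now use induction on $t$.
\end{proof}

\section{Characterizing the Largest Common Independent Elements}\label{sec:main}

We now describe the intervals that attain the minimum in \eqref{eq:minmax}. For $X\leq Z$, we write
\[
c(X,Z)=\max_{J\in\mI_1}w_{X,Z}(J)+\max_{J\in\mI_2}\big(\h(J)-w_{X,Z}(J)\big).
\]

\begin{definition}
An interval $[X,Z]$ with $X\in\mI_2$ is a \emph{barrier} if:
\begin{description}
\item[(B1)] every $1$-basis of $Z$ lies above $X$;
\item[(B2)] every element of $\mI_2$ that lies above $X$ lies below $Z$.
\end{description}
\end{definition}

We start with the inequalities that do not depend on submodularity.

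\begin{proposition}\label{prop:weak}
If $I\in\mI_1\cap\mI_2$ and $X\leq Z$, then $\h(I)\leq c(X,Z)$. If $[X,Z]$ is a barrier, then $c(X,Z)\leq r_1(Z)$.
\end{proposition}

\begin{proof}
For the first inequality, take $J=I$ in both maxima. Now let $[X,Z]$ be a barrier, and note that
\[
w_{X,Z}(J)=\h(X\vee(J\wedge Z))-\h(X).
\]
If $J\in\mI_1$, then $J\wedge Z$ extends to a $1$-basis of $Z$, and this basis lies above $X$. Hence $w_{X,Z}(J)\leq r_1(Z)-\h(X)$. If $J\in\mI_2$, extend $X$ to a $2$-basis $B$ of $X\vee J$. By (B2), $B\leq Z\wedge(X\vee J)=X\vee(J\wedge Z)$. Hence $\h(J)\leq\h(B)\leq\h(X)+w_{X,Z}(J)$. Adding the two bounds completes the proof.
\end{proof}

Our main theorem states that these bounds are attained.

\begin{theorem}\label{thm:main}
Let $\mL$ be a modular lattice of finite height $n$, and let $M_1$ and $M_2$ be $\mL$-matroids. Then
\[
\max_{I\in\mI_1\cap\mI_2}\h(I)=\min_{X\leq Z}c(X,Z)=\min\{r_1(Z):[X,Z]\text{ is a barrier}\}.
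\]
Moreover, an element that attains the maximum can be found with $O(n^4)$ independence queries.
\end{theorem}

To prove the theorem, we search for an augmenting sequence among a small number of the covers and lower covers of $I$.

\begin{definition}
A \emph{search} at $I\in\mI_1\cap\mI_2$ maintains a set $\mA$ of covers of $I$ and a set $\mH$ of lower covers of $I$, both initially empty. Write
\[
S=I\vee\bigvee\mA\quad\text{and}\quad K=I\wedge\bigwedge\mH.
\]
A cover $A$ of $I$ is a \emph{candidate} if $A\nleq S$ and $(H,A)$ is split for all $H\in\mH$. A lower cover $H$ of $I$ is a \emph{candidate} if $K\nleq H$ and $(H,A)$ is split for all $A\in\mA$. The search applies the following rules, in any order.
\begin{description}
\item[(G1)] Add a candidate $A$ to $\mA$ if $A\in\mI_1$, or if $(H,A)$ is a $1$-exchange for some $H\in\mH$.
\item[(G2)] Add a candidate $H$ to $\mH$ if $(H,A)$ is a $2$-exchange for some $A\in\mA$.
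\end{description}
It \emph{succeeds}, and stops, as soon as $\mA$ contains an element of $\mI_2$. It \emph{fails} if it has not succeeded and neither rule applies.
\end{definition}

Each step increases $\h(S)-\h(K)$ by one, so a search has at most $n$ steps. If it succeeds, then tracing back the reasons for which elements were added gives an augmenting sequence of length at most $n$.

If it fails, then $S\leq\cl_2(I)$. Thus $[I,S]$ is $2$-separated, while $[K,I]$ is $1$-separated. By Proposition~\ref{prop:merge} and the finiteness of $n$, there exist
\begin{equation}\label{eq:XZ}
\begin{aligned}
&\text{a least element $X$ such that $[X,S]$ is $2$-separated, and}\\
&\text{a greatest element $Z$ such that $[K,Z]$ is $1$-separated.}
\end{aligned}
\end{equation}
We have $X\leq I\leq Z$ and $r_1(Z)=k$. In each of the next two proofs, one matroid supplies the complements that are needed to apply Lemma~\ref{lem:recognize} to the other.

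\begin{lemma}\label{lem:B1}
If the search fails, then the interval $[X,Z]$ given by \eqref{eq:XZ} satisfies (B1).
\end{lemma}

\begin{proof}
Let $B$ be a $1$-basis of $Z$, and put $C=I\wedge B$. Extend $K$ to a $1$-basis of $B\vee K$. This basis has height $k$ and lies in $[K,Z]$, so it equals $I$. Therefore $C\vee K=I\wedge(B\vee K)=I$.

Let $A\in\mA$. Either $A\in\mI_1$, or $(H,A)$ is a $1$-exchange for some $H\in\mH$. In the latter case, $[H,I\vee B]$ is a subinterval of $[K,Z]$, and so is $1$-separated. By Lemma~\ref{lem:down} for $M_1$, the element $I$ has a complement $W_A$ in $[C,A]$.

Let $C\leq H'\lessdot I$. Then $K\nleq H'$, and $W_A\vee H'$ is an alternative for $(H',A)$ for each $A\in\mA$. Thus $H'$ is a candidate. Since (G2) does not apply, no such pair $(H',A)$ is a $2$-exchange. By Lemma~\ref{lem:recognize}, $[C,A]$ is $2$-separated for each $A\in\mA$, and so is $[C,I]$. By Proposition~\ref{prop:merge}, $[C,S]$ is $2$-separated. Hence $X\leq C\leq B$.
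\end{proof}

\begin{lemma}\label{lem:B2}
If the search fails, then the interval $[X,Z]$ given by \eqref{eq:XZ} satisfies (B2).
\end{lemma}

\begin{proof}
Let $J\in\mI_2$ with $X\leq J$, and put $Y=I\vee J$. The element $J\wedge S$ of $[X,S]$ belongs to $\mI_2$, and so lies below $I$. Therefore $Y\wedge S=I\vee(J\wedge S)=I$.

Let $H\in\mH$, and choose $A\in\mA$ such that $(H,A)$ is a $2$-exchange. The interval $[I\wedge J,A]$ is a subinterval of $[X,S]$, and so is $2$-separated. By Lemma~\ref{lem:up} for $M_2$, the element $I$ has a complement $W_H$ in $[H,Y]$.

Let $I\lessdot A'\leq Y$. Then $A'\nleq S$, and $W_H\wedge A'$ is an alternative for $(H,A')$ for each $H\in\mH$. Thus $A'$ is a candidate. Since (G1) does not apply, $A'\notin\mI_1$ and no such pair $(H,A')$ is a $1$-exchange. It follows that $r_1(Y)=k$, so $[I,Y]$ is $1$-separated. By Lemma~\ref{lem:recognize}, $[H,Y]$ is $1$-separated for each $H\in\mH$. By Proposition~\ref{prop:merge}, $[K,Y]$ is $1$-separated. Hence $J\leq Y\leq Z$.
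\end{proof}

There may be very many candidates, but few of them have to be examined.

\begin{lemma}\label{lem:queries}
With $O(n^2)$ independence queries, one can either perform a step of the search or verify that neither rule applies.
\end{lemma}

\begin{proof}
The candidates are determined by $\mL$, $I$, $\mA$, and $\mH$, without any query. Suppose that there are candidate covers, and let $T$ be their join. Choose at most $n$ of them whose join is $T$, and test the condition in (G1) for each. By Lemma~\ref{lem:two}, this takes $O(n^2)$ queries. If a chosen cover $A$ does not satisfy the condition, then $[I,A]$ is $1$-separated, and so is $[H,A]$ for every $H\in\mH$, by Lemma~\ref{lem:recognize}. If this happens for all chosen covers, then $[K,T]$ is $1$-separated by Proposition~\ref{prop:merge}. In that case no candidate satisfies the condition in (G1).

Similarly, suppose that there are candidate lower covers, and let $T'$ be their meet. Test at most $n$ of them whose meet is $T'$. If none satisfies the condition in (G2), then the same two results show that $[T',A]$ is $2$-separated for every $A\in\mA$. In that case no candidate satisfies the condition in (G2).
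\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $I=\zero$ and perform a search. If it succeeds, use Theorem~\ref{thm:augment} to obtain a common independent element of height $\h(I)+1$, and repeat. After at most $n$ successes, the search fails at some element $I$. By Lemmas~\ref{lem:B1} and~\ref{lem:B2}, there is then a barrier $[X,Z]$ with $r_1(Z)=\h(I)$. Proposition~\ref{prop:weak} shows that the three quantities in the theorem all equal $\h(I)$. Each search takes $O(n^3)$ queries by Lemma~\ref{lem:queries}, and each augmentation takes $O(n^2)$ queries.
\end{proof}

\begin{example}
Let $\mL$ consist of the triples $(Y_1,Y_2,Y_3)$ of subspaces of $\mathbb{F}^m$ with $Y_3\subseteq Y_1\cap Y_2$. This modular lattice is neither distributive nor complemented when $m\geq2$. Write $d_i=\dim Y_i$, fix an integer $1\leq a<m$, and let
\[
r_1=d_2+\min\{a,d_1+d_3\},\qquad r_2=d_1+\min\{a,d_2+d_3\}.
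\]
In an interval of length two that is a chain, the upper step increases $d_3$. Hence $r_1$ and $r_2$ define $\mL$-matroids by Proposition~\ref{prop:classes}, each of rank $m+a$. Any element with $(d_1,d_2,d_3)=(a,a,0)$ is independent in both. It is optimal, since for $X=(0,\mathbb{F}^m,0)$ and $Z=\one$ we have $w_{X,Z}=d_1+d_3$ and $c(X,Z)=2a$.
\end{example}

\section{Final Comments}\label{sec:comments}

We conclude by specializing Theorem~\ref{thm:main} and examining its hypotheses.

A complemented modular lattice of finite height is a direct product $\mL_1\times\cdots\times\mL_m$ of complemented modular lattices, in each of which every interval of length two has at least three middle elements \cite[Chapter IV]{Birkhoff}. For $U\subseteq[m]=\{1,\dots,m\}$, let $\one_U$ be the element whose coordinates are $\one$ on $U$ and $\zero$ elsewhere. In this case, the formula takes the same shape as that of Edmonds.

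\begin{corollary}\label{cor:complemented}
If $\mL$ is complemented, then
\[
\max_{I\in\mI_1\cap\mI_2}\h(I)=\min_{U\subseteq[m]}\big(r_1(\one_U)+r_2(\one_{[m]\setminus U})\big).
\]
\end{corollary}

\begin{proof}
Since $\h(I)=\h(I\wedge\one_U)+\h(I\wedge\one_{[m]\setminus U})$, the maximum is at most the minimum. Let $I$ be optimal. A search at $I$ fails, and we take $K$, $S$, $X$, and $Z$ as in \eqref{eq:XZ}. Every pair is split. Hence, by Lemma~\ref{lem:recognize} and Proposition~\ref{prop:merge}, every cover of $I$ lies below $S$ or $Z$, and every lower cover of $I$ lies above $K$ or $X$.

Fix a coordinate $j$, and suppose that $S_j\neq\one$ and $Z_j\neq\one$. Raising the $j$-th coordinate of $I$ gives covers $A\nleq S$ and $A'\nleq Z$. Then $A\leq Z$ and $A'\leq S$, and a third middle element of $[I,A\vee A']$ lies below neither $S$ nor $Z$. This is impossible, so $S_j=\one$ or $Z_j=\one$. Dually, $K_j=\zero$ or $X_j=\zero$.

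By Lemma~\ref{lem:two}, a separated interval contains no pair with two alternatives. Thus, if $(K_j,Z_j)$ or $(X_j,S_j)$ equals $(\zero,\one)$, then $I_j\in\{\zero,\one\}$. As $K,X\leq I\leq S,Z$, it follows in all cases that $(X_j,Z_j)$ or $(K_j,S_j)$ equals $(\zero,\one)$. Let $U$ be the set of $j$ for which the former holds. Then
\[
K\leq\one_U\leq Z\quad\text{and}\quad X\leq\one_{[m]\setminus U}\leq S.
\]
By (S2), a $1$-basis of $\one_U$ above $K$ lies below $I$, and so does a $2$-basis of $\one_{[m]\setminus U}$ above $X$. Hence $r_1(\one_U)+r_2(\one_{[m]\setminus U})\leq\h(I)$.
\end{proof}

\begin{remark}
We compare these results with the known cases.
\begin{itemize}
\item For a Boolean lattice, Corollary~\ref{cor:complemented} is Edmonds' theorem.
\item For a distributive lattice, Theorem~\ref{thm:main} applies to all supermatroids, by Proposition~\ref{prop:classes}. This is the case solved in \cite{Tardos}, and we claim no novelty for it.
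\item For a product of subspace lattices, Corollary~\ref{cor:complemented} is an intersection theorem for sum-matroids. With a single factor, it says that two $q$-matroids have a common independent space of dimension $\min\{r_1(\one),r_2(\one)\}$. This last statement also follows directly from the fact that a vector space is not the union of two proper subspaces.
\end{itemize}
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} counts queries, and the remaining cost depends on how $\mL$ is presented. If meets, joins, and the lists of covers and lower covers of an element can be computed in time $\tau$, then the running time is polynomial in $n$ and $\tau$. In a product of subspace lattices, these lists are not needed. There, every pair is split, and the candidates and alternatives used by the algorithm can be found by Gaussian elimination.
\end{remark}

Finally, we show that (I3) cannot be dropped. For any set $P$ of atoms, $\{\zero\}\cup P$ satisfies (I1) and (I2). An element has rank one in this supermatroid if it lies above a member of $P$, and has rank zero otherwise.

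\begin{example}
Split the four atoms of the subspace lattice of $\mathbb{F}_3^2$ into two pairs $P_1$ and $P_2$, and let $\mI_i=\{\zero\}\cup P_i$. The only common independent element is $\zero$. If $c(X,Z)=0$, then the atoms on which $w_{X,Z}$ equals one are exactly those of $P_2$. However, the number of atoms that lie below $Z$ but not below $X$ is $0$, $1$, $3$, or $4$. Thus \eqref{eq:minmax} fails.
\end{example}

No other formula can provide short certificates for such supermatroids, even if the queries return ranks.

\begin{proposition}
For all sufficiently large $n$, there are two supermatroids on the subspace lattice of $\mathbb{F}_2^n$ whose only common independent element is $\zero$, and for which any set of rank queries that certifies this has size at least $(2^n-1)/n^2$.
\end{proposition}

\begin{proof}
Choose $d$ with $n^2/2<2^d\leq n^2$, and assign each atom to $P_1$ or $P_2$ independently and uniformly at random. The expected number of $d$-dimensional subspaces whose atoms all lie in one class is at most $2^{nd+2-2^d}$, which is less than one for large $n$. Fix an assignment with no such subspace, and let $\mI_i=\{\zero\}\cup P_i$. A subspace of rank zero in either supermatroid then contains fewer than $n^2$ atoms.

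Given fewer than $(2^n-1)/n^2$ queries, there is therefore an atom $p$ that lies in none of the subspaces for which the answer was zero. Replacing each $P_i$ by $P_i\cup\{p\}$ changes none of the answers, and makes $p$ a common independent element.
\end{proof}

\end{document}
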